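# Vibrational resonance in a dissipative Bose-Josephson junction beyond the cubic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a dissipative Bose-Josephson junction responds to a weak slow probe under a fast bias $g\cos\Omega t$, without truncating the two-mode equations. The theory holds when $R=\sqrt{\gamma^2+\Omega^2}$ is large, for any ratio of the damping $\gamma$ to the drive frequency. For strong damping, or near the zeros of the Bessel function $J_0(g/\Omega)$, we prove that every solution follows a single equation for the slow phase, with a controlled error. We then prove that the $\sin2\Phi$ coupling in this equation is negative at every zero of $J_0$. As a result, the fast drive opens a sequence of windows in which the left-right symmetry breaks spontaneously, for either sign of the interaction. We obtain closed expressions, with error bounds, for the linear and second-harmonic amplitudes, and we find the positions and heights of their resonances at the window edges. The remaining regime of moderate damping is also solved. The results replace the single resonance of the cubic model, whose self-trapped states are unstable or absent in the full equations once the damping exceeds the interaction strength.

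## I. Introduction

Two weakly linked condensates form a Bose-Josephson junction (BJJ). Its mean-field dynamics includes Josephson oscillations, $\pi$-phase oscillations and self-trapping [1–3]. Relaxation changes this picture and drives the junction toward phase-locked states [4,5].

A damped nonlinear system can respond more strongly to a slow signal when a fast drive is added. This effect, vibrational resonance [6,7], also occurs at the second harmonic of the signal [8]. It is usually described by an effective potential, and high-order averaging has been applied to the original bistable example [9].

Saha [10] recently introduced the problem for the dissipative BJJ. That work replaces the junction by a Duffing oscillator and derives linear and second-harmonic amplitudes for the replacement. Its simulations of the full equations show resonances too. However, they are displaced and have additional oscillations, and they are plotted after multiplication by 3 and 4. A response theory for the full equations was left open.

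Several ingredients of such a theory are known. A fast bias multiplies the tunneling by $J_0(g/\Omega)$ [11] and thereby moves the self-trapping threshold [12]. Higher orders produce Kapitza-type and pair-tunneling terms in the undamped junction [13,14]. Closest to our mechanism is the work of Isohätälä *et al.* [15], who found symmetry breaking near the zeros of $J_0$ in a strongly damped pendulum. Isohätälä and Alekseev [16] showed that even harmonics of the force can turn an exchange of stability into symmetry-breaking bifurcations. Static junctions with a negative second harmonic in the current-phase relation are known as $\varphi$ junctions [17].

In this work we solve the weak-probe problem for the untruncated junction at large $R$. Three parts are, to our knowledge, new. The first is a global reduction to one phase equation, with an error that is uniform in $\gamma/\Omega$. The second is a Bessel-function inequality that forces symmetry breaking at every zero of $J_0$. The third is the resulting set of response amplitudes, with error bounds that extend through the resonances. No simulations are used.

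Section II collects exact properties of the model. Section III derives the phase equation, its stable states and their response. Section IV describes the resonances and compares them with Ref. [10], and Sec. V concludes.

## II. Dissipative Bose-Josephson junction: The untruncated model

We use the equations of Ref. [10] for the imbalance $z\in(-1,1)$ and the relative phase $\theta$:

$$\dot z=-\rho\sin\theta-\gamma z,\qquad \rho=\sqrt{1-z^2},\tag{1}$$

$$\dot\theta=\Delta E+\Lambda z+\frac{z}{\rho}\cos\theta .\tag{2}$$

Here $\Lambda\neq0$ is the interaction, $\gamma>0$ the damping and $\Delta E$ the bias. The flow has divergence $-\gamma$ and is invariant under reversal of $(z,\theta,\Delta E)$. Moreover, $|z|$ decreases whenever it exceeds $z_m=(1+\gamma^2)^{-1/2}$. Solutions therefore exist for all later times and satisfy $\limsup|z|\le z_m$.

For later use, multiply both trigonometric terms by a tunneling amplitude $\mathcal J\ne0$ and set $\Delta E=0$. A stationary state is linearly stable when the determinant $d$ of its Jacobian is positive. The symmetric states $z=0$, $\theta=0,\pi$ have $d=\mathcal J(\mathcal J\pm\Lambda)$.

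A self-trapped state, $z\ne0$, obeys $\mathcal J\sin\theta=-\gamma z/\rho$ and $\mathcal J\cos\theta=-\Lambda\rho$. With $v=1-z^2$, this requires

$$\mathcal J^2=\Lambda^2v+\gamma^2(1-v)/v .\tag{3}$$

Its Jacobian and determinant are

$$\begin{pmatrix}-\gamma/v&\Lambda v\\-\Lambda z^2/v&\gamma z^2/v\end{pmatrix},\qquad d=z^2\left(\Lambda^2-\frac{\gamma^2}{v^2}\right).\tag{4}$$

Stability means $v>\gamma/|\Lambda|$, and the right side of Eq. (3) increases on that range. A stable self-trapped pair thus exists exactly when

$$\gamma<|\Lambda|,\qquad 2\gamma|\Lambda|-\gamma^2<\mathcal J^2<\Lambda^2 .\tag{5}$$

For $\gamma\ge|\Lambda|>1$ and $\mathcal J=1$, Eq. (3) has no solution with $0<v<1$. This includes the values $\gamma=2.4$, $|\Lambda|=1.2$ of Ref. [10]. There the Duffing wells lie at $|z|=0.577$, outside the attracting strip $|z|\le z_m=0.385$. The resonances of the full junction must have another origin.

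## III. Time-dependent bias and response amplitudes

We take $\Delta E=\Delta(t)+g\cos\Omega t$ with $\Delta=c\cos\omega t$. We write $a=g/\Omega$, $\tau=\Omega t$ and $J_n=J_n(a)$, and denote the average over $\tau$ by $\langle\cdot\rangle$.

### A. Linear and nonlinear response

A *periodic state* is a solution of period $2\pi/\Omega$ at $c=0$. It is *stable* if both Floquet exponents have negative real part. By the implicit function theorem, a stable state continues for small $c$ to a unique nearby attracting solution. This solution is periodic in each of the phases $\omega t$ and $\tau$, and smooth in $c$.

Let $\mathcal B(\varpi)=\lim_{T\to\infty}(2/T)\int_0^Tz\,e^{-i\varpi t}dt$ on this solution. The amplitudes of Ref. [10], in the weak-probe limit, are

$$Q_{\rm L}=\lim_{c\to0^+}\frac{|\mathcal B(\omega)|}{c},\qquad Q_{\rm NL}=\lim_{c\to0^+}\frac{|\mathcal B(2\omega)|}{c^2}.\tag{6}$$

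The solution has the expansion

$$z=z_0(\tau)+c\,{\rm Re}[z_1(\tau)e^{i\omega t}]+c^2\{z_{20}(\tau)+{\rm Re}[z_2(\tau)e^{2i\omega t}]\}+O(c^3).\tag{7}$$

For $\Omega>4\omega$, which we assume, it follows that $Q_{\rm L}=|\langle z_1\rangle|$ and $Q_{\rm NL}=|\langle z_2\rangle|$. The two frequencies may be commensurate.

Call a state *symmetric* if $(z,\theta)$ changes sign under $\tau\to\tau+\pi$, with $\theta$ taken modulo $2\pi$. By uniqueness, its continuation changes sign when both drive phases advance by $\pi$. Then $z_2(\tau+\pi)=-z_2(\tau)$, so $Q_{\rm NL}=0$ exactly. A second harmonic requires a state with broken symmetry.

### B. Effective phase dynamics with controlled error

Define

$$R=\sqrt{\gamma^2+\Omega^2},\qquad \varepsilon=\frac1R+\frac{|J_0|}{\gamma},\qquad \lambda=\frac{\gamma}{R^2}+\frac{|J_0|}{\gamma}.\tag{8}$$

The quantity $\varepsilon$ will measure the size of $z$, and $\lambda$ the rate of the slow motion.

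Fix $\Lambda$ and positive numbers $\gamma_0,\Omega_0,a_0,L,\delta$. We allow all $\gamma\ge\gamma_0$, $\Omega\ge\Omega_0$, $0\le a\le a_0$ and $|c|,\omega\le L\lambda$. In the rest of Sec. III we take $\varepsilon$ sufficiently small. This smallness threshold, and all constants in the estimates, depend only on the fixed numbers. Since $R=O(\gamma\Omega)$, we have

$$\lambda\le\varepsilon,\qquad \varepsilon^2=O(\lambda),\qquad \varepsilon/\Omega=O(\lambda).\tag{9}$$

For a periodic function $h(\tau)$, put $\tilde h=h-\langle h\rangle$. Let $Ih$ be the zero-mean antiderivative of $\tilde h$, and let $Gh$ be the periodic solution of $(\gamma+\Omega\partial_\tau)Gh=\tilde h$. In the supremum norm, $G=O(1/\gamma)$. The identity $\Omega G=I-\gamma IG$ then gives $G=O(1/\Omega)$ and $RG-I=(R-\Omega)G-\gamma IG$. Hence

$$G=O(1/R),\qquad G=I/R+O(\gamma/R^2).\tag{10}$$

*Fast part of the imbalance.* Remove the fast bias exactly by setting $\theta=\phi+a\sin\tau$. Let $s=\sin(\phi+a\sin\tau)$, and let primes denote $\partial_\phi$. Write

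$$z=u+y,\qquad u(\phi,\tau)=-Gs=O(1/R).$$

We first show that every solution eventually has $y=O(\lambda)$. The variable $Y=z-\rho u$ obeys the exact equation

$$\dot Y=-\gamma Y-\rho J_0\sin\phi-\dot\rho\,u-\rho u'\dot\phi .$$

After a finite time, $|z|\le(1+\gamma^2/2)^{-1/2}$. Then $\dot\rho=O(|z|)$, $\dot\phi=O(|z|+\lambda)$ and $|z|\le|Y|+O(1/R)$. Consequently

$$\frac{d|Y|}{dt}\le-\frac\gamma2|Y|+O(\gamma\lambda).$$

Eventually $Y=O(\lambda)$, so that $z=O(\varepsilon)$ and $y=O(\lambda)$.

In this region, Eqs. (1), (2) and (9) give

$$\dot\phi=\Delta+(\Lambda+s')(u+y)+O(\lambda\varepsilon),\tag{11}$$

$$\dot y=-\gamma y-J_0\sin\phi+q+O(\lambda\varepsilon),\qquad q=\tfrac12u^2s-(\Lambda+s')uu' .\tag{12}$$

The remainders here and below are smooth in the phase, $y/\lambda$ and $\Delta/\lambda$. Their derivatives through third order obey the same bounds, because the bounds on $s$ and Eq. (10) survive differentiation in $\phi$.

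*Averages.* The expansion $e^{ia\sin\tau}=\sum_nJ_ne^{in\tau}$ gives

$$u=-{\rm Im}\sum_{n\ne0}\frac{J_ne^{i(\phi+n\tau)}}{\gamma+in\Omega}.$$

Using $J_{-n}=(-1)^nJ_n$, we find

$$\langle s'u\rangle=-\frac{\gamma N}{2}\sin2\phi,\quad \langle uu'\rangle=\frac N2\sin2\phi,\quad N=\sum_{n\ne0}\frac{(-1)^nJ_n^2}{\gamma^2+n^2\Omega^2}.\tag{13}$$

Note that $|N|\le R^{-2}$. We introduce

$$M=J_0^2+\gamma^2N=\sum_{n=-\infty}^{\infty}(-1)^nJ_n^2\,\frac{\nu^2}{\nu^2+n^2},\qquad \nu=\frac\gamma\Omega .\tag{14}$$

Then $M=O(\gamma\lambda)$ and $N=M/\gamma^2+O(\lambda\varepsilon)$.

In the cubic terms of $\langle q\rangle$, we may replace $s,s'$ by $\tilde s,\tilde s'$ and $u$ by $-Is/R$. The errors are $O(J_0/R^2)$ and $O(\gamma/R^3)$, and both are $O(\lambda\varepsilon)$. Integration by parts gives

$$\tfrac12\langle(Is)^2\tilde s\rangle-\langle\tilde s'\,(Is)(Is')\rangle=\tfrac12\langle\tilde s\,(Is')^2\rangle .$$

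To evaluate this, put $C=\cos(a\sin\tau)$ and $S=\sin(a\sin\tau)$. Averages containing an odd number of factors $S$ or $IS$ vanish under $\tau\to\tau+\pi$. Also $\langle\tilde C(IC)^2\rangle=0$ and $-2\langle S\,(IS)(IC)\rangle=\langle\tilde C(IS)^2\rangle$. Therefore

$$\langle\tilde s\,(Is')^2\rangle=k\sin\phi,\qquad k=\langle\tilde C\,(IS)^2\rangle .\tag{15}$$

We obtain $\langle q\rangle-J_0\sin\phi=\gamma Z(\phi)+O(\lambda\varepsilon)$, where

$$\gamma Z(\phi)=-K\sin\phi-\frac{\Lambda M}{2\gamma^2}\sin2\phi,\qquad K=J_0-\frac{k}{2R^2}.\tag{16}$$

*Elimination of the imbalance.* Define $w$ by $y=Z(\phi)+Gq+\lambda w$. We have $Z=O(\lambda)$, $Gq=O(R^{-3})=O(\lambda\varepsilon)$ and $\dot\phi=O(\varepsilon)$. Equation (12) thus becomes $\dot w=-\gamma w+O(\varepsilon)$.

Equation (11) becomes

$$\dot\phi=\Delta+p+\lambda(\Lambda+s')w+O(\lambda\varepsilon),\qquad p=(\Lambda+s')(u+Z)=O(\varepsilon).$$

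Since $J_0Z\cos\phi=-J_0^2\sin2\phi/(2\gamma)+O(\lambda\varepsilon)$, Eq. (13) gives $\langle p\rangle=-f(\phi)+O(\lambda\varepsilon)$, with

$$\gamma f(\phi)=\sin\phi\,(\Lambda K-B\cos\phi),\qquad B=-(1+\ell^2)M,\qquad \ell=\Lambda/\gamma .\tag{17}$$

Finally, put $\Phi=\phi-Ip/\Omega$. By Eq. (9), this is an invertible change of size $O(\lambda)$. It removes $\tilde p$ at a cost $O(\lambda\varepsilon)$. For bounded $w$, the full equations now read

$$\begin{aligned}
\dot w&=-\gamma w+O(\varepsilon),\\
\dot\Phi&=\Delta-f(\Phi)+\lambda(\Lambda+s')w+O(\lambda\varepsilon),\\
z&=u(\Phi,\tau)+Z(\Phi)+\lambda w+O(\lambda\varepsilon).
\end{aligned}\tag{18}$$

After a transient, $w=O(\varepsilon)$. We have proved that every solution satisfies, at all later times,

$$\boxed{\;\dot\Phi=c\cos\omega t-\frac1\gamma\Big[\Lambda K\sin\Phi+\frac{1+\ell^2}{2}M\sin2\Phi\Big]+O(\lambda\varepsilon).\;}\tag{19}$$

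No expansion in the probe amplitude has been made so far.

### C. Sign of the induced coupling

Near a zero $j_n$ of $J_0$, the $\sin2\Phi$ term in Eq. (19) dominates, and its sign decides whether the symmetry breaks. The alternating series (14) does not display this sign, so we transform it.

Neumann's addition theorem [18] states that $J_0(2a\sin\alpha)=\sum_nJ_n^2\cos2n\alpha$. Let

$$F(\alpha)=\int_0^\alpha J_0(2a\sin\alpha')\,d\alpha',\qquad F(\pi/2)=\frac\pi2J_0(a)^2 .$$

Termwise integration, followed by integration by parts, gives

$$\begin{aligned}
\frac{\sinh\pi\nu}{2\nu}M&=\int_0^{\pi/2}\cosh(2\nu\alpha)\,\frac{dF}{d\alpha}\,d\alpha\\
&=F(\pi/2)+2\nu\int_0^{\pi/2}\sinh(2\nu\alpha)\,[F(\pi/2)-F(\alpha)]\,d\alpha .
\end{aligned}\tag{20}$$

For $0<\alpha<\pi/2$, put $X=a\sin\alpha$, so that $F(\alpha)=\int_0^XJ_0(2b)(a^2-b^2)^{-1/2}db$. The substitution $r^2=b^2+(X^2-b^2)\sin^2\beta$ verifies the Abel-type identity

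$$\frac1{\sqrt{a^2-b^2}}=\frac2\pi\int_b^X\frac{\sqrt{a^2-X^2}\;r\,dr}{(a^2-r^2)\sqrt{(X^2-r^2)(r^2-b^2)}} .\tag{21}$$

Insert this in $F$ and exchange the integrals. The inner integral is $\int_0^rJ_0(2b)(r^2-b^2)^{-1/2}db=\frac\pi2J_0(r)^2$, and hence

$$F(\alpha)=\sqrt{a^2-X^2}\int_0^X\frac{rJ_0(r)^2\,dr}{(a^2-r^2)\sqrt{X^2-r^2}}>0 .\tag{22}$$

At $a=j_n$ we have $F(\pi/2)=0$, so Eq. (20) gives $M<0$.

This bound can be made uniform in $\nu$. For $\alpha\ge\pi/4$, Eq. (22) gives $F\ge C_n\cos\alpha$, with $C_n=a^{-2}\int_0^{a/\sqrt2}rJ_0(r)^2dr>0$. The function

$$\frac{1+\nu^2}{\sinh\pi\nu}\int_{\pi/4}^{\pi/2}\sinh(2\nu\alpha)\cos\alpha\,d\alpha$$

is positive and continuous, and has positive limits at $\nu=0$ and $\nu=\infty$. There is therefore a constant $m_n>0$ such that

$$\boxed{\;M(j_n,\nu)\le-m_n\frac{\nu^2}{1+\nu^2}=-m_n\frac{\gamma^2}{R^2}\quad\text{for all }\nu>0.\;}\tag{23}$$

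The sign reverses between the zeros. The weight multiplying $rJ_0(r)^2$ in Eq. (22) has total mass $\pi/(2a)$. The function $\psi=\sqrt r\,J_0(r)$ solves $\psi_{rr}+P\psi=0$ with $P=1+1/(4r^2)$ decreasing. Thus $\psi^2+\psi_r^2/P$ increases, and so do the successive maxima of $\psi^2$ (Sonin's argument). If $a$ is the position of one of these maxima, then $F(\alpha)\le F(\pi/2)$, and Eq. (20) gives $M>0$.

We shall also use the following consequence of Eq. (23). There is an $\eta>0$ such that, for large $R$,

$$|K|\le\eta\gamma\lambda\quad\Longrightarrow\quad B\ge\eta\gamma\lambda .\tag{24}$$

Indeed, for $\eta\le1/2$ the hypothesis gives $|J_0|\le2\eta\gamma^2/R^2+O(R^{-2})$. Hence $\gamma\lambda=O(\gamma^2/R^2)$, and $a$ is close to some $j_n$ when $\eta$ and $1/R$ are small. Since $|\partial_a(R^2N)|\le2$, Eq. (23) gives $R^2N\le-m_n/2$. Also $J_0^2=|J_0|\,O(\gamma^2/R^2)$ with $|J_0|$ small. Thus $M\le-m_n\gamma^2/(4R^2)$, which proves Eq. (24) for small $\eta$.

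### D. Periodic states and their stability

Set $c=0$. The zeros $\Phi_*$ of $f$ and the slopes $\kappa=f'(\Phi_*)$ are

$$\begin{aligned}
&\Phi_*=0,\pi: &&\gamma\kappa=\pm\Lambda K-B,\\
&\cos\Phi_*=x\equiv\Lambda K/B,\quad |x|<1: &&\gamma\kappa=B(1-x^2).
\end{aligned}\tag{25}$$

Any periodic state has $w=O(\varepsilon)$, and its phase varies by $O(\lambda/\Omega)$ over a period. Averaging Eq. (19) gives $f(\Phi)=O(\lambda\varepsilon)$.

By Eq. (24), $(|\Lambda K|+|B|)/(\gamma\lambda)$ is bounded below. The factorization (17) then bounds $|f|/\lambda$ below by a constant times the cube of the distance to the nearest zero. Every periodic state thus lies within $O(\varepsilon^{1/3})$ of a zero of $f$.

We now stay away from the *edges* $|\Lambda K|=|B|$ by assuming

$$\big||\Lambda K|-|B|\big|\ge\delta\gamma\lambda .\tag{26}$$

Then $|\kappa|\ge\delta\lambda$ at each zero, and the distance just found improves to $O(\varepsilon)$.

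*Existence.* With $\xi=\Phi-\Phi_*$, Eq. (18) reads

$$\dot w+\gamma w=O(\varepsilon),\qquad \dot\xi+\kappa\xi=\lambda(\Lambda+s')w+O(\lambda\xi^2+\lambda\varepsilon).$$

On periodic functions, the two operators on the left have inverses of norm $1/\gamma$ and $1/|\kappa|$. Solve the first equation for $w$, and insert the result in the second. This maps a ball of radius $O(\varepsilon)$ into itself with Lipschitz constant $O(\varepsilon)$. There is therefore exactly one periodic state near each zero. By uniqueness, the states near $0$ and $\pi$ are symmetric, and the other two are mirror images.

*Convergence.* Outside intervals of radius $O(\varepsilon)$ about the zeros, Eq. (19) moves $\Phi$ in the direction of $-f$ with speed at least $\lambda\varepsilon$. Every solution therefore ends up in one interval. Its difference $(\hat w,\hat\Phi)$ from the periodic state there satisfies

$$\begin{aligned}
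d\hat w/dt+\gamma\hat w&=O(\varepsilon)(|\hat w|+|\hat\Phi|),\\
d\hat\Phi/dt+\kappa\hat\Phi&=O(\lambda)|\hat w|+O(\lambda\varepsilon)|\hat\Phi|.
\end{aligned}\tag{27}$$

Let $A_w$ and $A_\Phi$ be the upper limits of $|\hat w|$ and $|\hat\Phi|$ as $t\to\infty$. Integrate Eq. (27), starting the second integral at $+\infty$ if $\kappa<0$. This gives $A_w\le O(\varepsilon)(A_w+A_\Phi)$ and $A_\Phi\le O(1)A_w+O(\varepsilon)A_\Phi$, so both vanish. Every solution converges to a periodic state.

*Stability.* The linearization also has the form (27). The ratio $\hat w/\hat\Phi$ has an invariant interval of radius $O(\varepsilon)$ about zero, and hence a periodic solution in that interval. One Floquet exponent is therefore $-\kappa+O(\lambda\varepsilon)$. The two exponents sum to $-\gamma$. The state is stable for $\kappa>0$ and is a saddle for $\kappa<0$.

### E. Analytical expressions for the response amplitudes

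Consider a stable state, and let $\Phi_*$ be its phase at $\tau=0$. Evaluate $\kappa=f'$ and all other derivatives at this point. We do not require Eq. (26) here, only $|\kappa+i\omega|\ge\delta\lambda$.

Expand $w$ and $\Phi$ as in Eq. (7), in powers of $c/\lambda$. At first order, Eq. (18) gives

$$\begin{aligned}
(\gamma+i\omega+\Omega\partial_\tau)w_1&=O(\varepsilon)(1+\|w_1\|+\|\Phi_1\|),\\
(\kappa+i\omega+\Omega\partial_\tau)\Phi_1&=\lambda+O(\lambda)\|w_1\|+O(\lambda\varepsilon)(1+\|\Phi_1\|).
\end{aligned}\tag{28}$$

The inverse of $\mu+\Omega\partial_\tau$ on periodic functions has the kernel $e^{-\mu\tau/\Omega}/[\Omega(1-e^{-2\pi\mu/\Omega})]$, $0<\tau<2\pi$. Its norm is $O(1/|\mu|)$ for small $|\mu|/\Omega$, and at most $1/{\rm Re}\,\mu$ for ${\rm Re}\,\mu>0$. Hence

$$w_1=O(\varepsilon),\qquad \Phi_1=\frac{\lambda}{\kappa+i\omega}+O(\varepsilon).$$

The equations for $(w_2,\Phi_2)$ have the same form, with $2\omega$ in place of $\omega$ and with the source $\lambda$ replaced by $-f''\Phi_1^2/4$. Thus

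$$w_2=O(\varepsilon),\qquad \Phi_2=-\frac{f''\Phi_1^2}{4(\kappa+2i\omega)}+O(\varepsilon).$$

These equations also show that $\partial_\tau\Phi_m=O(\lambda/\Omega)$ for $m=0,1,2$. The fast part $u$ and its phase derivatives have zero mean at fixed phase. They therefore contribute only $O(\lambda/(R\Omega))=O(\lambda\varepsilon)$ to the averaged coefficients of $z$. What remains is $Z'\Phi_1$ at first order and $Z'\Phi_2+Z''\Phi_1^2/4$ at second order. We conclude that

$$Q_{\rm L}=\frac{|Z'|}{\sqrt{\kappa^2+\omega^2}}+O(\varepsilon),\tag{29}$$

$$Q_{\rm NL}=\frac{|(\kappa+2i\omega)Z''-f''Z'|}{4(\kappa^2+\omega^2)\sqrt{\kappa^2+4\omega^2}}+O(\varepsilon/\lambda).\tag{30}$$

Under Eq. (26), we may evaluate these expressions at the nearby zero of $f$ with the same errors. Without Eq. (26), but with $\omega\ge\delta\lambda$, we may do so with $\varepsilon^{1/3}$ in place of $\varepsilon$. The formulas thus remain valid at the edges.

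For the zero-phase (upper sign) and $\pi$-phase (lower sign) states, they give

$$Q_{\rm L}\simeq\frac{|K\pm\Lambda M/\gamma^2|}{\sqrt{(B\mp\Lambda K)^2+\gamma^2\omega^2}},\qquad Q_{\rm NL}=0 .\tag{31}$$

For the symmetry-broken states, Eqs. (16) and (17) give

$$\gamma\Lambda Z'=M[x^2+\ell^2(1-x^2)],\quad \gamma\Lambda Z''=(3\ell^2-1)Mx\sin\Phi_*,\quad \gamma f''=3Bx\sin\Phi_* .$$

Their amplitudes are therefore

$$\boxed{\;Q_{\rm L}\simeq\frac{|M|\,[x^2+\ell^2(1-x^2)]}{|\Lambda|\sqrt{B^2(1-x^2)^2+\gamma^2\omega^2}},\;}\tag{32}$$

$$\boxed{\;Q_{\rm NL}\simeq\frac{\gamma|Mx|\sqrt{1-x^2}\,\sqrt{B^2(1+2x^2)^2+4\gamma^2\omega^2(1-3\ell^2)^2}}{4|\Lambda|\,[B^2(1-x^2)^2+\gamma^2\omega^2]\sqrt{B^2(1-x^2)^2+4\gamma^2\omega^2}}.\;}\tag{33}$$

## IV. Results and Discussion

### A. Symmetry-broken windows

Call each connected component of $\{a:|\Lambda K|<B\}$ a *window*. By Eq. (25), these are the ranges in which $f$ has stable symmetry-broken zeros.

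The function $K$ changes sign within $O(R^{-2})$ of each $j_n$. By Eq. (24), this zero of $K$ lies in a window and satisfies Eq. (26) for small $\delta$. Windows belonging to different $j_n$ are distinct, because $M>0$ at a point between them.

Inside a window, $M<0$, so $|M|\le\gamma^2/R^2$ and $J_0=O(\gamma^2/R^2)$. It follows that $\varepsilon=O(1/R)$ and that $\lambda$ is of order $\gamma/R^2$. By Eq. (24), $B$ and $|M|$ are of order $\gamma^2/R^2$. Section III therefore applies throughout, and we arrive at the main result.

*Fix $\Lambda\ne0$, $\gamma_0$, $\Omega_0$, $L$, a small $\delta$ and an integer $n_0$. For all $\gamma\ge\gamma_0$ and $\Omega\ge\Omega_0$ with $R$ sufficiently large, there is a separate window near each of $j_1,\dots,j_{n_0}$. In the nonempty part of it where Eq. (26) holds, the unprobed junction has exactly four periodic states, and every solution converges to one of them. The two symmetric states are saddles. The other two are stable mirror images. For $0<\omega\le L\lambda$, their response is given by Eqs. (32) and (33), with errors $O(1/R)$ and $O(R/\gamma)$.*

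For $x$ away from zero, the leading terms are of order $1$ and $R^2/\gamma$, so both relative errors are $O(1/R)$. In particular, the second harmonic is nonzero there. The stable manifolds of the saddles are curves, so almost every initial condition reaches a symmetry-broken state.

The order parameter is mainly the phase, as in a $\varphi$ junction [17]. The mean imbalance, $Z=Mx\sin\Phi_*/(\Lambda\gamma)$ to leading order, is small.

### B. Moderate damping away from the Bessel zeros

If $R$ is large but $\varepsilon$ is not small, then $\gamma$ is bounded, $J_0$ is bounded away from zero, and $\Omega$ is large. Ordinary averaging covers this remaining case.

Let $V$ be the vector field for $(z,\phi)$ at $c=0$. Subtracting $IV/\Omega$ from these variables gives the junction of Sec. II with $\mathcal J=J_0$, as in Refs. [11,12], plus a smooth remainder $O(1/\Omega)$. Keep $J_0^2$ at least $\delta$ away from $\Lambda^2$ and from $2\gamma|\Lambda|-\gamma^2$. All stationary states of the averaged system are then hyperbolic.

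By the averaging theorem [19], each of them gives a unique periodic state within $O(1/\Omega)$, with the same stability. There are no other periodic states, since any such state varies by only $O(1/\Omega)$ over a period and so lies near a stationary state. The expansion (7) proceeds as in Sec. III E, now with errors $O(1/\Omega)$ for bounded $\omega$.

Let $D(\omega)=d-\omega^2+i\gamma\omega$. For the symmetric and the self-trapped states, respectively,

$$Q_{\rm L}\simeq\frac{|J_0|}{|D(\omega)|},\qquad Q_{\rm L}\simeq\frac{|\Lambda|v}{|D(\omega)|}.\tag{34}$$

The symmetric states have $Q_{\rm NL}=0$. On a self-trapped state, Eq. (4) gives the first-order amplitudes $(z_1,\phi_1)=(\Lambda v,\zeta)/D(\omega)$, where $\zeta=\gamma/v+i\omega$. The second derivatives $(\partial_z^2,\partial_z\partial_\phi,\partial_\phi^2)$ of the two averaged equations are $-z(\gamma/v^2,\Lambda,\gamma)$ and $z(-3\Lambda/v^2,\gamma/v^2,\Lambda)$. Solving the linear system at $2\omega$ yields

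$$Q_{\rm NL}\simeq\frac{|z|\,\big|\Lambda^2(v\zeta^2+2\gamma\zeta-3\Lambda^2v)-(2i\omega-\gamma z^2/v)(\gamma\zeta^2+2\Lambda^2v\zeta+\gamma\Lambda^2)\big|}{4|D(\omega)|^2|D(2\omega)|}.\tag{35}$$

This second source of harmonic generation requires Eq. (5) with $\mathcal J=J_0$. It is absent for $\gamma\ge|\Lambda|$.

### C. Dependence of the resonances on system parameters

*Dependence on the probe frequency.* Take $\omega/\lambda$ small but fixed as $R\to\infty$. Equations (29) and (30) are then large only where $\kappa$ is small, that is, near the edges. At either edge of a window, Eq. (32) gives

$$Q_{\rm L}^{\max}\simeq\frac{|M|}{|\Lambda|\gamma\omega}.\tag{36}$$

Away from the edges $Q_{\rm L}=O(1)$, so the resonant enhancement grows as $\lambda/\omega$.

The leading second-harmonic amplitude vanishes at $x=0$ and at $|x|=1$. Just inside an edge, put $\kappa=\sigma\omega$. Equation (33) becomes

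$$Q_{\rm NL}\simeq\frac{3\gamma|M|\sqrt B}{4|\Lambda|(\gamma\omega)^{5/2}}\;\frac{\sqrt\sigma}{(1+\sigma^2)\sqrt{4+\sigma^2}} .\tag{37}$$

Its maximum occurs at $5\sigma^4+13\sigma^2=4$, or $\sigma\approx0.527$, where the last factor is $0.275$. Each window thus produces a resonance at both of its edges in both channels.

*Dependence on the drive frequency and damping.* For $\gamma\gg\Omega$, we have $M\to J_0(2a)$. The edges then solve $|\Lambda J_0(a)|=-J_0(2a)$, and the windows have widths of order one in $a$.

For $\gamma\ll\Omega$, the windows contract toward $g=j_n\Omega$. Linearizing $K$ about its zero gives their width,

$$\Delta g\simeq\frac{2(\gamma^2+\Lambda^2)\,|S_n|}{|\Lambda J_1(j_n)|\,\Omega},\qquad S_n=\sum_{m\ne0}\frac{(-1)^mJ_m(j_n)^2}{m^2}.\tag{38}$$

Equation (23) guarantees $S_n<0$. Tabulated Bessel values give $S_1\approx-0.454$.

*Comparison with the cubic model.* For $|\Lambda|>1$, the formulas of Ref. [10] give a second harmonic only below the threshold

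$$g_c=\Omega R\sqrt{\frac{4(|\Lambda|-1)}{3|\Lambda|}},$$

and they give one even at $g=0$. In the full junction with $\gamma\ge|\Lambda|>1$, the stable undriven state is symmetric and continues to a symmetric periodic state. Its $Q_{\rm NL}$ therefore vanishes exactly for small $g$. The second harmonic appears in a sequence of windows, whose positions in $g/\Omega$ stay near the $j_n$, whereas $g_c/\Omega$ grows with $R$. This establishes the drive-induced harmonic generation proposed in Ref. [10], through a different mechanism.

For $\gamma=2.4$, $|\Lambda|=1.2$ and $\Omega=2$, Eq. (14) gives $M(j_1)\approx-0.23$. It places the first window near $g\approx4.8$, compared with $g_c\approx2.9$. The shift has the direction reported for the full simulations in Ref. [10]. Here $1/R\approx0.32$, and our constants are not explicit, so this comparison is only qualitative.

## V. Conclusion

We have derived the weak-probe response of the untruncated dissipative BJJ at large $\sqrt{\gamma^2+\Omega^2}$. For strong damping, or near the zeros of $J_0$, all solutions follow the phase equation (19). The inequality (23) shows that its zero-phase and $\pi$-phase states are separated by a symmetry-broken window at every Bessel zero, for any ratio $\gamma/\Omega$ and either sign of the interaction. Equations (31)–(33) give the response, including the resonances at the window edges. Equations (34) and (35) cover moderate damping away from its bifurcation points.

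The results concern the mean-field equations, and the closed amplitudes refer to the weak-probe limit. Finite probes can be studied with Eq. (19), which remains valid for $c=O(\lambda)$. Explicit error constants at moderate $R$, and the effect of fluctuations on the resonances, remain open.
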